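\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\affg}{\widehat{\mathfrak{g}}}
\newcommand{\affn}{\widehat{\mathfrak{n}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Wak}{\mathbb{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sym}{sym}

\newtheorem{Th}{Theorem}[section]
\newtheorem{MainTh}{Main Theorem}
\newtheorem{Pro}[Th]{Proposition}
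\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\title{W-algebras as cosets at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\g$ of type $ADE$ we determine the commutant of the diagonal affine algebra in $V_k(\g)\otimes L_1(\g)$ for every complex number $k$. It is a universal principal $W$-algebra, or the Feigin--Frenkel center at the two critical values of $k$. The two subalgebras form a dual pair unless $k=-h^\vee$. This removes the restrictions on the level from a theorem of Arakawa, Creutzig and Linshaw. We also find the branching rules for Weyl modules at all rational levels other than the two critical ones. The same method shows that the Arakawa--Frenkel duality holds at positive rational levels, and holds up to taking the contragredient at negative ones.
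\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a simply laced simple Lie algebra. We write $V_k(\g)$ and $\W^k(\g)$ for the universal affine vertex algebra and the universal principal $W$-algebra at level $k$, and $L_k(\g)$ and $\W_k(\g)$ for their simple graded quotients. The diagonal currents generate a copy of $V_{k+1}(\g)$ in $V_k(\g)\otimes L_1(\g)$, whose commutant is
$$\cC_k=(V_k(\g)\otimes L_1(\g))^{\g[t]}.$$
Throughout, $\kappa$, $\eta$ and $\ell$ are related to $k$ by
\begin{equation}\label{eq:levels}
\kappa=k+h^\vee,\qquad \eta=\ell+h^\vee=\frac{\kappa}{\kappa+1}.
\end{equation}

Such commutants were introduced by Goddard, Kent and Olive \cite{GKO} for $\mathfrak{sl}_2$, and their relation to $W$-algebras was predicted in \cite{BBSS}. Arakawa, Creutzig and Linshaw \cite{ACL} proved that $\cC_k\cong\W^\ell(\g)$ when $\kappa\notin\Q_{\leq0}$. They showed that $V_{k+1}(\g)$ and $\cC_k$ form a dual pair for generic $k$, and they decomposed the tensor product of a Weyl module with a level one module for irrational $k$. They deduced the coset realization of the minimal series.

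Other proofs at generic level were found in \cite{CL,CN}. Arakawa, Creutzig and Kawasetsu \cite{ACK} extended the realization of the simple algebra $\W_\ell(\g)$ from admissible levels to all $\kappa\notin\Q_{\leq0}$. In that range they also recorded the class of $V_k(\g)\otimes L_1(\g)$ in the Grothendieck group. The branching rules at irrational level are a main input to the recent work \cite{CDN} on tensor categories.

To our knowledge, the coset has not been identified for $\kappa\in\Q_{\leq0}$. Nor have the dual pair property and the branching rules for Weyl modules been established at general rational levels. The arguments of \cite{ACL,ACK} at non-generic level use that $V_{k+1}(\g)$ is projective in the Kazhdan--Lusztig category, which fails in general at negative level. The purpose of this paper is to treat the remaining levels.

\subsection{Main Theorems}
Let $\mathfrak z(\affg)$ be the center of $V_{-h^\vee}(\g)$.

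\begin{MainTh}\label{Main1}
Let $k$ be any complex number.
\begin{enumerate}
\item If $\kappa\neq-1$, then $\cC_k\cong\W^\ell(\g)$ as vertex algebras. If $\kappa=-1$, then $\cC_k$ is the center $\mathfrak z(\affg)$ of the diagonal subalgebra $V_{k+1}(\g)$.
\item $V_{k+1}(\g)$ and $\cC_k$ form a dual pair in $V_k(\g)\otimes L_1(\g)$ if and only if $k\neq-h^\vee$.
\end{enumerate}
\end{MainTh}

The proof takes the generic isomorphism of \cite{ACL} as input. It replaces projectivity by a bound on $\cC_k$ that comes from the PBW filtration and does not depend on $k$.

We turn to the branching rules. For $\mu\in P_+$, let $\V_k(\mu)$ be the Weyl module induced from the simple $\g$-module $E_\mu$. For $\lam\in P_+$, let $H^\bullet_{DS,\lam}$ be the Drinfeld--Sokolov reduction twisted by $\lam$. It is the semi-infinite cohomology of $\n[t,t^{-1}]$ with respect to the character $e_it^s\mapsto\delta_{s,-1-(\lam|\alpha_i)}$. Arakawa and Frenkel \cite{AF} studied the $\W^\ell(\g)$-modules
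$$T^\ell_{\mu,\lam}=H^0_{DS,\lam}(\V_\ell(\mu)).$$
These are simple for irrational $\ell$, and in general reducible for rational $\ell$. We write $N'$ for the contragredient of a $\W^\ell(\g)$-module $N$, and put $\lam^*=-w_0\lam$.

\begin{MainTh}\label{Main2}
Let $\kappa\in\Q\setminus\{0,-1\}$ and $\mu\in P_+$, and let $\LL_1(\nu)$ be a simple integrable module of level one. Then $\V_k(\mu)\otimes\LL_1(\nu)$ has a filtration by $V_{k+1}(\g)\otimes\W^\ell(\g)$-submodules, finite in each conformal weight, with associated graded module
$$\bigoplus_{\substack{\lam\in P_+\\ \lam-\mu-\nu\in Q}}\V_{k+1}(\lam)\otimes\cK^k_{\mu,\lam},
\qquad
\cK^k_{\mu,\lam}\cong
\begin{cases}
T^\ell_{\mu,\lam}&\text{if }\kappa>-1,\\
(T^\ell_{\mu^*,\lam^*})'&\text{if }\kappa<-1.
\end{cases}$$
\end{MainTh}

Together with \cite[Main Theorem 3]{ACL}, this covers every $k$ for which neither $k$ nor $k+1$ is critical. We do not treat the branching rules at these two values. The filtration need not split, see Remark \ref{Rem:nonsplit}.

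\subsection{Corollaries}
Main Theorem \ref{Main1} determines the coset of the simple algebras at every level.

\begin{Co}\label{Co:simple}
We have
$$(L_k(\g)\otimes L_1(\g))^{\g[t]}\cong
\begin{cases}
\W_\ell(\g)&\text{if }\kappa\notin\Q_{\leq-1},\\
\mathfrak z(\affg)&\text{if }\kappa=-1,\\
\W^\ell(\g)&\text{if }\kappa\in\Q_{<-1}.
\end{cases}$$
\end{Co}

The last case includes $\eta=p/q$ with coprime $p>q\geq h^\vee$. There $\W_\ell(\g)$ is lisse \cite{Ara15}, so the commutant is not simple, although $L_k(\g)\otimes L_1(\g)$ is.

The following symmetry was noted for generic $k$ in \cite{ACL}.

\begin{Co}\label{Co:symmetry}
$\cC_k\cong\cC_{-k-2h^\vee-1}$ for all $k\in\C$.
\end{Co}

\subsection{Quantum Langlands duality}
Define $\check\ell$ by $(\ell+h^\vee)(\check\ell+h^\vee)=1$, so that $\W^\ell(\g)\cong\W^{\check\ell}(\g)$ by Feigin--Frenkel duality. Arakawa and Frenkel proved that $T^\ell_{\mu,\lam}\cong T^{\check\ell}_{\lam,\mu}$ for irrational $\ell$. They also gave a counterexample for $\mathfrak{sl}_2$ at $\ell+h^\vee=-2$ \cite[Theorem 2.2 and \S4.4]{AF}. In the simply laced case the failure occurs only at negative levels, and it has a simple form.

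\begin{MainTh}\label{Main3}
Let $\ell+h^\vee$ be a nonzero rational number and let $\mu,\lam\in P_+$. Then
$$T^\ell_{\mu,\lam}\cong
\begin{cases}
T^{\check\ell}_{\lam,\mu}&\text{if }\ell+h^\vee>0,\\
(T^{\check\ell}_{\lam^*,\mu^*})'&\text{if }\ell+h^\vee<0.
\end{cases}$$
\end{MainTh}

The modules in Main Theorems \ref{Main2} and \ref{Main3} are reducible, so characters do not identify them. We present each one as a quotient of a module that has the size of a Fock module and deforms in both the level and the highest weight. Such deformations can be compared in codimension one. This device is familiar from deformed category $\cO$, see for instance \cite{Fie}.

\subsection*{Notation}
Let $\g=\n_-\oplus\h\oplus\n$ have rank $r$, positive roots $\Delta_+$, root lattice $Q$ and weight lattice $P$. Let $P_+$ be the set of dominant weights, $\rho$ the Weyl vector and $w_0$ the longest element of the Weyl group $W$. We put $w\circ\lam=w(\lam+\rho)-\rho$. We identify $\g$ with $\g^*$ by the form for which roots have square length $2$. We fix homogeneous generators $I_1,\dots,I_r$ of $\C[\g]^\g$, of degrees $d_1,\dots,d_r$.

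Put $\affg_-=t^{-1}\g[t^{-1}]$, $\affn_-=\n_-\oplus\affg_-$ and $L\n=\n[t,t^{-1}]$. The Verma, simple and Wakimoto modules of level $k$ and highest weight $\mu\in\h^*$ are $\M_k(\mu)$, $\LL_k(\mu)$ and $\Wak_k(\mu)$. The Heisenberg vertex algebra of $\h$ at level $\kappa$ is $\pi_\kappa$, and its Fock modules are $\pi_{\kappa,\xi}$. Let $\cL$ be the direct sum of the simple integrable modules of level one. By the Frenkel--Kac construction,
\begin{equation}\label{eq:FK}
\cL=\bigoplus_{\beta\in P}\pi_{1,\beta},\qquad L_1(\g)=\bigoplus_{\beta\in Q}\pi_{1,\beta}.
\end{equation}
A property holds at a \emph{very general} point of an irreducible variety if it holds outside a countable union of proper closed subsets.

\section{The associated graded of the commutant}

Let $F_pV_k(\g)$ be the PBW filtration, and put $F_p=F_pV_k(\g)\otimes L_1(\g)$. The diagonal $\g[t]$ preserves each $F_p$, and the associated graded space is $S(\affg_-)\otimes L_1(\g)$. We regard $yt^{-s-1}\in\affg_-$ as the function $x\mapsto(y|x_s)$ of $x=\sum x_st^s\in\g[[t]]$. Symbols then become polynomial maps $f:\g[[t]]\to L_1(\g)$, and
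$$(y\cdot f)(x)=y\,f(x)-df_x([y,x])\qquad(y\in\g[[t]]).$$

\begin{Lem}\label{Lem:classical}
Let $f\in S(\affg_-)\otimes L_1(\g)$. Suppose that, whenever $x_0$ is regular semisimple, $f(x)$ is killed by the centralizer of $x$ in $\g[[t]]$. Then $f\in S(\affg_-)\otimes\one$.
\end{Lem}
\begin{proof}
Let $G$ be the simply connected group of $\g$. The group $G[[t]]$ acts on $L_1(\g)$ and fixes $\one$. If $x_0$ is regular semisimple, then $g^{-1}x\in\h[[t]]$ for some $g\in G[[t]]$. Hence $g^{-1}f(x)\in L_1(\g)^{\h[t]}$, which is $\C\one$ by \eqref{eq:FK}. So $f(x)\in\C\one$ for a dense set of $x$.
\end{proof}

The lemma applies to every $\g[t]$-invariant $f$. The algebra $S(\affg_-)^{\g[t]}$ is the polynomial ring in the $\partial^sI_i$, $s\geq0$, where $\partial$ is the translation operator \cite{RT}, \cite[\S3.4]{Fre}. Therefore
\begin{equation}\label{eq:FGT}
(S(\affg_-)\otimes L_1(\g))^{\g[t]}=\C[\partial^sI_i]\otimes\one.
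\end{equation}
This identity is due to Fishel, Grojnowski and Teleman \cite[Theorem 11.12]{FGT}.

\begin{Pro}\label{Pro:gr}
For every $k\in\C$ we have $\gr\cC_k=\C[\partial^sI_i]\otimes\one$.
\end{Pro}
\begin{proof}
The inclusion $\subset$ follows from \eqref{eq:FGT}. The right side has character $\prod_i\prod_{s\geq d_i}(1-q^s)^{-1}$, which is the character of the universal $W$-algebra. By \cite[Main Theorem 2]{ACL} this is also the character of $\cC_k$ for irrational $k$.

In each conformal weight, $\cC_k$ is the kernel of a finite matrix whose entries are polynomials in $k$. Its dimension is therefore at least the generic one, and the inclusion is an equality.
\end{proof}

We fix $S_i\in\cC_k$ of conformal weight $d_i$ with symbol $I_i\otimes\one$. The ordered normally ordered monomials in the $\partial^sS_i$ form a basis of $\cC_k$.

\section{Coset construction at an arbitrary level}

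Let $R=\C[\kappa,\kappa^{-1},(\kappa+1)^{-1}]$, with $\kappa$ an indeterminate, and let $F$ be its fraction field. A subscript $R$ or $F$ indicates that an object is formed over that ring. In each conformal weight, $\cC_R$ is the kernel of a map of free $R$-modules, and hence a direct summand of the source. By Proposition \ref{Pro:gr}, it specializes to $\cC_k$ for every $\kappa\neq0,-1$.

We recall the following from \cite[\S5]{ACL}. The $W$-algebra is free over $\C[\eta]$ and commutes with specialization. The Miura map $\Upsilon:\W^\ell(\g)\to\pi_\eta$ is injective at every level. There are strong generators $\mathsf W_1,\dots,\mathsf W_r$, defined over $\C[\eta]$, such that
\begin{equation}\label{eq:generators}
\Upsilon(\mathsf W_i)=I_i|_\h+(\text{monomials with fewer than $d_i$ factors}).
\end{equation}
Here $I_i|_\h$ is viewed in $S(\h t^{-1})\subset\pi_\eta$.

Let $\iota:V_k(\g)\to\Wak_k(0)=M_\g\otimes\pi_\kappa$ be the Wakimoto realization, where $M_\g$ is the $\beta\gamma$-system with generators $a_\alpha,a^*_\alpha$. For a module $N$ of level $k+1$, the cohomology $H^{\frac\infty2+i}(L\n,N)$ is a $\pi_{\kappa+1}$-module. We write $H^i_\lam(N)$ for the multiplicity space of $\pi_{\kappa+1,\lam}$ in it. We use three results of \cite[Lemma 8.1, Proposition 8.3, Theorem 8.5]{ACL}, valid when $\kappa$ and $\kappa+1$ are invertible.

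\begin{enumerate}
\item[(A)] For the diagonal action, $H^{\frac\infty2+0}(L\n,M_\g\otimes L_1(\g))\cong L_1(\g)$. Taking the cohomology class of $(\iota\otimes1)(v)$ thus defines a vertex algebra homomorphism $\psi:\cC\to\pi_\kappa\otimes L_1(\g)$.
\item[(B)] The image of $\psi$ lies in the copy of $\pi_\eta$ generated by the fields $(\kappa+1)^{-1}(h\otimes1-\kappa\,1\otimes h)$, $h\in\h$. The map $\psi_F$ is an isomorphism onto $\Upsilon(\W_F)$.
\item[(C)] For $\lam-\mu\in P$ we have $H^i_\lam(\Wak_k(\mu)\otimes\cL)\cong\delta_{i,0}\,\pi_{\eta,\mu-\eta\lam}$, with $\cC_k$ acting through $\psi_k$.
\end{enumerate}

\begin{Pro}\label{Pro:injective}
The map $\psi_k$ is injective for all $\kappa\neq0,-1$.
\end{Pro}
\begin{proof}
Filter $M_\g\otimes\pi_\kappa\otimes L_1(\g)$ and $\pi_\kappa\otimes L_1(\g)$ by the number of factors from $\pi_\kappa$. For $x\in\g$, the vector $\iota(xt^{-1}\one)$ has degree at most one. Modulo the $a^*_\alpha$, its part of degree one is the projection of $x$ to $\h$. Hence $(\iota\otimes1)(S_i)$ has degree at most $d_i$.

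Its part of degree $d_i$ has conformal weight $d_i$, so it lies in $S^{d_i}(\h t^{-1})\otimes\C[a^*_\alpha]$. It also has $\h$-weight zero, so it contains no $a^*_\alpha$. Thus it equals $I_i|_\h$. The algebra $L\n$ does not act on $\pi_\kappa$, so passing to cohomology is the identity on that factor. Hence $\psi_k(S_i)$ has leading term $I_i|_\h\otimes\one$.

The $\partial^sI_i|_\h$ are algebraically independent, because $\h\to\h/W$ is generically \'etale. So the monomial basis of $\cC_k$ is sent to vectors with linearly independent leading terms.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Main1}(1)]
The maps $\psi_R$ and $\Upsilon_R$ remain injective after every specialization. Hence, in each conformal weight, their images are direct summands of $\pi_{\eta,R}$. By (B) these summands have the same generic fiber, so they are equal. We obtain
\begin{equation}\label{eq:isoR}
\Upsilon_R^{-1}\psi_R:\cC_R\xrightarrow{\ \sim\ }\W_R,
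\end{equation}
and specializing gives the claim for $\kappa\neq0,-1$.

By the Feigin--Frenkel theorem \cite{FF,Fre}, $\mathfrak z(\affg)\cong\W^{-h^\vee}(\g)$, and this algebra has the character found in Proposition \ref{Pro:gr}. If $\kappa=0$, then $\cC_k$ contains $\mathfrak z(\affg)\otimes\one$. If $\kappa=-1$, it contains the center of $V_{k+1}(\g)$. In both cases the inclusion is an equality, by characters.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{Co:simple} and \ref{Co:symmetry}]
For $\kappa\notin\Q_{\leq0}$, Corollary \ref{Co:simple} is \cite[Theorem 4.3]{ACK}. For $\kappa\in\Q_{<0}$ we have $L_k(\g)=V_k(\g)$ by \cite{GK}, so the commutant is $\cC_k$. It is simple when $\kappa>-1$ by \cite[Theorem 4.1]{ACK}. For $\kappa=0$, taking $\g[t]$-invariants is exact at level $k+1$ \cite[Lemma 2.1]{ACL}. The commutant is then the image of $\mathfrak z(\affg)$ in $L_{-h^\vee}(\g)$, which is $\C=\W_{-h^\vee}(\g)$.

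The substitution $\kappa\mapsto-1-\kappa$ inverts $\eta$ and exchanges $0$ and $-1$. So Corollary \ref{Co:symmetry} follows from Feigin--Frenkel duality \cite[Theorem 5.6]{ACL}.
\end{proof}

\section{The double commutant}

In this section $k$ is arbitrary. Fix $i$ and write $I,S,d$ for $I_i,S_i,d_i$. Let $\{u_a\}$ be an orthonormal basis of $\g$. Let $\partial_y$ be the derivative in the direction $y\in\g$, and put $\partial_a=\partial_{u_a}$. Sorting by the conformal weight in $L_1(\g)$ gives
\begin{equation}\label{eq:expand}
S=S^0\otimes\one+\sum_aS^a\otimes u_at^{-1}\one+S'',\qquad S''\in F_{d-2}.
\end{equation}
Each $S^a$ has conformal weight $d-1$, so its symbol in degree $d-1$ is a polynomial $U^a$ in $x_0$. Put $U=\sum_aU^au_a:\g\to\g$.

\begin{Lem}\label{Lem:gradient}
$U=-\kappa\nabla I$, where $\nabla I$ is the gradient of $I$.
\end{Lem}
\begin{proof}
Let $y\in\g$. The component of the equation $(yt)S=0$ in $V_k(\g)\otimes\one$ shows that $-(y|U)$ is the symbol of $(yt)S^0$ in degree $d-1$.

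Let $\sym(I)\in V_k(\g)$ be the symmetrization of $I\in S(\g t^{-1})$. The difference $S^0-\sym(I)$ is $\g$-invariant of conformal weight $d$. Its symbol in degree $d-1$ is therefore $(A(x_0)|x_1)$ for an equivariant polynomial map $A:\g\to\g$. Equivariance gives $[A(x_0),x_0]=0$, so $yt$ kills this symbol.

Commuting $yt$ to the right, we find that $(yt)\sym(I)$ has symbol
$$k\,\partial_yI+\frac12\sum_{a,b}\partial_a\partial_bI\cdot([[y,u_a],u_b]\,|\,x_0).$$
Invariance of $I$ means that $\sum_b\partial_bI\cdot([z,u_b]|x_0)=0$ for all $z\in\g$. Take $z=[y,u_a]$, apply $\partial_a$ and sum over $a$. Since $\sum_a([[y,u_a],u_b]|u_a)=-2h^\vee(y|u_b)$, the double sum above equals $2h^\vee\partial_yI$. The symbol is thus $\kappa\,\partial_yI$.
\end{proof}

\begin{Lem}\label{Lem:symbol}
Let $n\geq0$, and let $v\in F_p$ have symbol $f$. Then $S_{(n)}v\in F_{p+d-1}$, and its symbol in that degree is $x\mapsto-\kappa\,(t^n\nabla I(x))\,f(x)$. Here $t^n\nabla I(x)\in\g[[t]]$ acts on $L_1(\g)$.
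\end{Lem}
\begin{proof}
We treat the three terms of \eqref{eq:expand}. The last one maps $F_p$ to $F_{p+d-2}$. The first maps $F_p$ to $F_{p+d-1}$, and acts on symbols by the Poisson action of $I$ on $S(\affg_-)$. This action is zero, because $I$ is $\g[t]$-invariant.

The middle term acts as $\sum_a\sum_{s\in\Z}S^a_{(-s-1)}\otimes u_at^{n+s}$. The summands with $s<0$ map $F_p$ to $F_{p+d-2}$. For $s\geq0$, the operator $S^a_{(-s-1)}$ multiplies symbols by the coefficient of $t^s$ in $U^a(x)$. So the middle term acts on symbols by $t^nU(x)$, and Lemma \ref{Lem:gradient} applies.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Main1}(2)]
If $\kappa=0$, then $\cC_k=\mathfrak z(\affg)\otimes\one$ is central. Its commutant is the whole algebra, so we do not have a dual pair.

Let $\kappa\neq0$, and let $v\in F_p$ commute with $\cC_k$. By Lemma \ref{Lem:symbol}, its symbol $f$ satisfies $(t^n\nabla I_i(x))f(x)=0$ for all $i$ and all $n\geq0$. If $x_0$ is regular semisimple, the $\nabla I_i(x_0)$ form a basis of the centralizer of $x_0$. Hence the $\nabla I_i(x)$ form a $\C[[t]]$-basis of the centralizer of $x$. Lemma \ref{Lem:classical} gives $f\in S(\affg_-)\otimes\one$.

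The diagonal $V_{k+1}(\g)$ has associated graded $S(\affg_-)\otimes\one$. Subtracting from $v$ an element of $V_{k+1}(\g)$ with symbol $f$ lowers $p$. By induction, $v\in V_{k+1}(\g)$.
\end{proof}

\section{Verma and Wakimoto modules along a hyperplane}\label{sec:wall}

Fix $\alpha\in\Delta_+$, $j\in\Z$ and $m\in\Z\setminus\{0\}$. Let $(\kappa,\mu)$ be a very general solution of
\begin{equation}\label{eq:hyperplane}
(\mu+\rho|\alpha)+j\kappa=m.
\end{equation}
Then $\kappa\notin\Q$, and the only integral real roots for $\mu$ at level $k$ are $\pm\gamma$, where $\gamma=\alpha+j\delta$. The same is true for every $\lam\in\mu+P$ at level $k+1$. Call $\mu$ \emph{$\gamma$-dominant} if
\begin{equation}\label{eq:dominant}
m>0,\ j\geq0\qquad\text{or}\qquad m<0,\ j<0.
\end{equation}
For $\lam$ we use the same definition, with $(\lam+\rho|\alpha)+j(\kappa+1)$ in place of $m$.

Put $\bar\mu=\mu-m\alpha$. Exactly one of $\mu$ and $\bar\mu$ is $\gamma$-dominant. If $\mu$ is, then by \cite{KK,DGK} the module $\M_k(\bar\mu)$ is simple, the modules $\LL_k(\mu)$ and $\LL_k(\bar\mu)$ form a block of category $\cO$, and there is an exact sequence
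\begin{equation}\label{eq:Verma}
0\to\M_k(\bar\mu)\to\M_k(\mu)\to\LL_k(\mu)\to0.
\end{equation}
All modules are graded by energy, and we suppress shifts of this grading.

When $j\geq0$ there is no integral root $-\alpha'+s\delta$ with $\alpha'\in\Delta_+$ and $s\geq1$. By \cite[Proposition 3.3]{ACL}, the Wakimoto modules are then dual Verma modules. So for $m>0$ and $j\geq0$ we have an exact sequence
\begin{equation}\label{eq:Wakimoto}
0\to\LL_k(\mu)\to\Wak_k(\mu)\to\Wak_k(\bar\mu)\to0.
\end{equation}
Finally, whenever $\M_k(\mu)$ is simple, the canonical map $\M_k(\mu)\to\Wak_k(\mu)$ is an isomorphism, since the two characters agree.

The first part of the next lemma follows an argument of Kac and Wakimoto \cite{KW}.

\begin{Lem}\label{Lem:tensor}
\begin{enumerate}
\item If $\mu$ is $\gamma$-dominant, then $\LL_k(\mu)\otimes\cL$ is a direct sum of modules $\LL_{k+1}(\lam)$ with $\lam$ $\gamma$-dominant.
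\item If $\lam$ is $\gamma$-dominant, the functor $N\mapsto H_0(\affn_-,N)^\lam$ is exact on category $\cO$ at level $k+1$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\hat\mu$ be the affine weight of $\mu$. The character of $\cL$ is invariant under the reflection $s_\gamma$. So \eqref{eq:Verma} gives
$$\ch(\LL_k(\mu)\otimes\cL)=\sum_\Lambda\dim\cL^\Lambda\,\bigl(\ch\M(\hat\mu+\Lambda)-\ch\M(s_\gamma\circ(\hat\mu+\Lambda))\bigr),$$
where $\Lambda$ runs over the affine weights of $\cL$. Each nonzero term in brackets is, up to sign, the character of a simple module with $\gamma$-dominant highest weight. Hence only such composition factors occur.

A $\gamma$-dominant weight is the highest weight of its block. So each block component of the tensor product is a direct sum of copies of one simple module, which proves (1). For the same reason, the functor in (2) takes the top weight spaces of certain block components, and is exact.
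\end{proof}

\section{Families of Fock size}

Let $B=\C^\times\times\h^*$, with coordinates $(\eta,\zeta)$. Put $\pi(\zeta)=\pi_{\eta,\zeta-(1-\eta)\rho}$, regarded as a $\W^\ell(\g)$-module through $\Upsilon$. Its lowest conformal weight is
$$h(\zeta)=\frac{|\zeta|^2-(1-\eta)^2|\rho|^2}{2\eta},$$
and $\pi(\zeta)'\cong\pi(-\zeta)$. Define $p(d)$, for $d\in\Z$, by $\sum_dp(d)q^d=\prod_{s\geq1}(1-q^s)^{-r}$.

For $\alpha\in\Delta_+$ and integers $m,n$ with $mn>0$, the \emph{wall} $D(\alpha,m,n)\subset B$ is given by
$$(\zeta|\alpha)=m-n\eta.$$
The walls are distinct irreducible hypersurfaces. On $D(\alpha,m,n)$ we have
\begin{equation}\label{eq:shift}
h(\zeta-m\alpha)=h(\zeta)+mn.
\end{equation}

For each $\beta\in P$, the formulas
\begin{equation}\label{eq:coordinates}
\lam=\mu+\beta,\qquad\zeta=\mu+\rho-\eta(\lam+\rho)
\end{equation}
and \eqref{eq:levels} identify $\{(\kappa,\mu)\mid\kappa\neq0,-1\}$ with the open subset $\eta\neq1$ of $B$. Note that $\pi(\zeta)=\pi_{\eta,\mu-\eta\lam}$. In these coordinates $D(\alpha,m,n)$ is the hyperplane \eqref{eq:hyperplane} with
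\begin{equation}\label{eq:j}
j=n-m-(\beta|\alpha),
\end{equation}
and on it $(\lam+\rho|\alpha)+j(\kappa+1)=n$. Since $m$ and $n$ have the same sign, $\mu$ is $\gamma$-dominant exactly when $\lam$ is.

\begin{Def}
A \emph{family of Fock size} over an open subset of $B$ is a $\W$-module $X=\bigoplus_{d\geq0}X_d$ over that subset with the following properties. Each $X_d$ is locally free of rank $p(d)$, and $L_0$ acts on it by $h(\zeta)+d$. Zhu's algebra acts on $X_0$ as it does on the top of $\pi(\zeta)$.
\end{Def}

The Fock modules form such a family $\pi$. For a local generator $v$ of $X_0$, the \emph{monomial vectors} of degree $d$ are the $p(d)$ ordered expressions
$$\mathsf W_{i_1,-n_1}\cdots\mathsf W_{i_s,-n_s}v,\qquad n_1,\dots,n_s\geq1,\quad n_1+\dots+n_s=d,$$
where $\mathsf W_{i,-n}$ is the mode that raises the degree by $n$. In the Verma module these vectors form a basis \cite{Ara07}. Let $a_d(X)$ be their determinant in a local basis of $X_d$. It is defined up to a unit. We define $a_d(X')$ in the same way for the contragredient family.

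The following formula is a form of the Kac determinant formula, for which see \cite{TK} in the Virasoro case and \cite{Wat,BS} in general. We include a proof.

\begin{Pro}\label{Pro:det}
Up to a nonzero constant,
$$a_d(\pi)=\prod_{\alpha\in\Delta_+}\prod_{m,n\geq1}\bigl((\zeta|\alpha)-m+n\eta\bigr)^{p(d-mn)}.$$
\end{Pro}
\begin{proof}
In the standard basis of the Fock module, $a_d(\pi)$ is a polynomial in $\eta$ and $\zeta$. Let $n\geq1$. By \eqref{eq:generators}, $\mathsf W_{i,-n}$ has degree at most $d_i-1$ in $\zeta$, and its part of that degree is multiplication by $\nabla I_i(\zeta)t^{-n}$. The determinant of the vectors $\nabla I_i(\zeta)\in\h$ is a nonzero multiple of $\prod_{\alpha\in\Delta_+}(\zeta|\alpha)$.

The total number of parts of a given color in all $r$-colored partitions of $d$ is $e_d=\sum_{m,n\geq1}p(d-mn)$. Hence the leading term of $a_d(\pi)$ in $\zeta$ is a nonzero constant times $\prod_\alpha(\zeta|\alpha)^{e_d}$. It remains to prove that each factor of the stated product divides $a_d(\pi)$.

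Fix $\alpha$ and $m,n\geq1$, and choose $\beta$ so that $j\geq0$ in \eqref{eq:j}. Work at a very general point of $D(\alpha,m,n)$, where $\mu$ and $\lam$ are $\gamma$-dominant. Tensor \eqref{eq:Wakimoto} with $\cL$ and apply $H^\bullet_\lam$. By (C) we get an exact sequence
$$\pi(\zeta)\to\pi(\zeta-m\alpha)\to H^1_\lam(\LL_k(\mu)\otimes\cL).$$

We claim that the last term is zero. The semi-infinite cohomology of $\Wak_{k+1}(\lam_1)$ is $\pi_{\kappa+1,\lam_1}$, in degree $0$ \cite[\S3]{ACL}. Let $\lam_1$ be $\gamma$-dominant. By \eqref{eq:Wakimoto} at level $k+1$, the group $H^1_\lam(\LL_{k+1}(\lam_1))$ vanishes unless $\lam=\bar\lam_1$, and $\bar\lam_1$ is not $\gamma$-dominant. The claim now follows from Lemma \ref{Lem:tensor}(1).

So $\pi(\zeta)\to\pi(\zeta-m\alpha)$ is surjective. By \eqref{eq:shift} its kernel contains the top, and hence all monomial vectors. Their matrix therefore has corank at least $p(d-mn)$ along the wall, and its determinant vanishes there to at least that order.
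\end{proof}

Let $X$ be a family of Fock size. The pairing of a monomial vector of $X'$ with one of $X$ is the eigenvalue on $X_0$ of an operator of degree zero built from modes. It is therefore determined by the action of Zhu's algebra. Taking determinants, we see that $a_d(X)a_d(X')$ does not depend on $X$. Computing it for $X=\pi$ gives, up to a unit,
\begin{equation}\label{eq:product}
a_d(X)\,a_d(X')=\prod_{\alpha\in\Delta_+}\prod_{mn>0}\bigl((\zeta|\alpha)-m+n\eta\bigr)^{p(d-mn)}.
\end{equation}

\begin{Def}
Let $D$ be a wall. The family $X$ has \emph{Verma type} along $D$ if no $a_d(X)$ vanishes identically on $D$. It has \emph{dual type} along $D$ if no $a_d(X')$ vanishes identically on $D$.
\end{Def}

Verma type means that $X$ is generated by its top at very general points of $D$, and dual type means that $X'$ is. By Proposition \ref{Pro:det}, $\pi$ has dual type along $D(\alpha,m,n)$ when $m,n>0$, and Verma type when $m,n<0$.

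\begin{Lem}\label{Lem:criterion}
Let $z$ be a very general point of $D=D(\alpha,m,n)$. Let $N$ be a module with $N_0=0$ and $\dim N_d\geq p(d-mn)$ for all $d$, graded as $X_z$ is. If $N$ is a submodule of $X_z$, then $X$ has Verma type along $D$. If $N$ is a quotient of $X_z$, then $X$ has dual type along $D$.
\end{Lem}
\begin{proof}
If $N$ is a quotient, the monomial vectors of $X_z$ map to zero in $N$. So $a_d(X)$ vanishes along $D$ to order at least $p(d-mn)$. By \eqref{eq:product}, $a_d(X')$ does not vanish on $D$. If $N$ is a submodule, apply the same argument to $X'$.
\end{proof}

\begin{Pro}\label{Pro:glue}
Let $X$ and $Y$ be families of Fock size defined near $z_0\in B$. Suppose that along each wall through $z_0$ they both have Verma type or both have dual type. Then $X\cong Y$ over the local ring $\cO_{B,z_0}$.
\end{Pro}
\begin{proof}
Over the fraction field, the monomial vectors form bases by \eqref{eq:product}. So both modules are the Verma module, and there is an isomorphism $\phi$ between them that matches the chosen top vectors. The map $\phi$ matches the monomial vectors of $X$ and $Y$. Its transpose matches those of $Y'$ and $X'$.

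Let $\mathfrak p$ be a height one prime of $\cO_{B,z_0}$. By \eqref{eq:product} and the hypothesis, the monomial vectors form bases over the localization at $\mathfrak p$, either for both $X$ and $Y$ or for both $X'$ and $Y'$. In either case the matrix entries of $\phi$ and $\phi^{-1}$ are regular at $\mathfrak p$. Since $\cO_{B,z_0}$ is normal, they lie in $\cO_{B,z_0}$.
\end{proof}

\section{The coset family and the Drinfeld--Sokolov family}

For $E$ in the category $\cO$ of $\g$, let $\Ind_kE$ be the induced $\affg$-module of level $k$. Write $M(\mu)$ for the Verma module of $\g$, so that $\M_k(\mu)=\Ind_kM(\mu)$.

\subsection{The coset family}
Let $\kappa\neq0,-1$. For $\lam-\mu\in P$ put
$$X(\mu,\lam)=H_0(\affn_-,\M_k(\mu)\otimes\cL)^\lam.$$
This is a module over $\cC_k=\W^\ell(\g)$. Fixing $\beta=\lam-\mu$, and using \eqref{eq:isoR} and \eqref{eq:coordinates}, we obtain a $\W$-module $X^\beta$ over the subset $\eta\neq1$ of $B$.

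\begin{Pro}\label{Pro:X}
$X^\beta$ is a family of Fock size. Along $D(\alpha,m,n)$, with $j$ as in \eqref{eq:j}, it has Verma type if \eqref{eq:dominant} holds, and dual type otherwise.
\end{Pro}
\begin{proof}
The module $\M_k(\mu)\otimes\cL$ is free over $U(\affn_-)$ on $v_\mu\otimes\cL$. Hence $X(\mu,\lam)\cong\pi_{1,\beta}$ as a graded space, uniformly in $(\kappa,\mu)$.

At a very general point of $B$ there are no integral roots, so all Verma modules involved are simple and are Wakimoto modules. Thus $\M_k(\mu)\otimes\cL=\bigoplus_\lam\M_{k+1}(\lam)\otimes X(\mu,\lam)$. Applying $H^0_\lam$ and (C) gives $X(\mu,\lam)\cong\pi(\zeta)$ at such points. By density, $X^\beta$ is a family of Fock size.

Now take a very general point of the wall. By \eqref{eq:shift}, the part of $X(\bar\mu,\lam)$ of conformal weight $h(\zeta)+d$ has dimension $p(d-mn)$.

If \eqref{eq:dominant} holds, then $\mu$ and $\lam$ are $\gamma$-dominant. By \eqref{eq:Verma} and Lemma \ref{Lem:tensor}(2), $X(\bar\mu,\lam)$ is a submodule of $X(\mu,\lam)$.

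Otherwise $\bar\mu$ is $\gamma$-dominant and $\lam$ is not. Then \eqref{eq:Verma}, with $\mu$ and $\bar\mu$ exchanged, gives an exact sequence
$$X(\mu,\lam)\to X(\bar\mu,\lam)\to H_0(\affn_-,\LL_k(\bar\mu)\otimes\cL)^\lam.$$
The last term is zero by Lemma \ref{Lem:tensor}(1), so $X(\bar\mu,\lam)$ is a quotient of $X(\mu,\lam)$. In both cases Lemma \ref{Lem:criterion} finishes the proof.
\end{proof}

\subsection{The Drinfeld--Sokolov family}
Fix $\lam\in P_+$. The next lemma is proved in \cite[\S4.2]{AF} for finite-dimensional $E$. We recall the argument, since we need it for Verma modules.

\begin{Lem}\label{Lem:vanishing}
For all $\ell$ and all $E\in\cO$, we have $H^i_{DS,\lam}(\Ind_\ell E)=0$ for $i\neq0$. Up to a shift, $H^0_{DS,\lam}(\Ind_\ell E)$ has character
$$\frac{\prod_{\alpha\in\Delta_+}(1-q^{(\lam+\rho|\alpha)})}{\prod_{s\geq1}(1-q^s)^r}\sum_\xi\dim E^\xi\,q^{-(\lam+\rho|\xi)}.$$
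These spaces form locally free families, compatible with specialization, when $\ell$ varies. The same holds for $E=M(\mu)$ when $\ell$ and $\mu$ vary.
\end{Lem}
\begin{proof}
As in \cite[\S15.2]{FBZ} and \cite[\S4.2]{AF}, the BRST complex is quasi-isomorphic to a subcomplex $C_-\otimes E$. Here $C_-$ has a PBW basis in the negative modes of the ghost-corrected currents of $\h\oplus\n_-$ and the ghosts $\psi^*_{\alpha,s}$ with $s\leq0$.

Give a vector of energy $e$ and weight $\xi$ the degree $e-(\lam+\rho|\xi)$. The differential preserves this degree, and all generators of $C_-$ have positive degree. So each homogeneous piece is a finite-dimensional complex in non-negative cohomological degrees.

The differential is $d_{\mathrm{st}}+\Psi_\lam$, where $\Psi_\lam=\sum_i\psi^*_{\alpha_i,(\lam|\alpha_i)+1}$. The first summand preserves weights. The second lowers their height by one and acts only on $C_-$. Hence there is a convergent spectral sequence that starts from $H^\bullet(C_-,\Psi_\lam)\otimes E$.

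On the associated graded of $C_-$ for the PBW filtration, $\Psi_\lam$ is the Koszul differential defined by the transpose of
$$\n[[t]]\to(\h\oplus\n)[[t]],\qquad u\mapsto\Bigl[\sum_it^{(\lam|\alpha_i)}f_i,\,u\Bigr].$$
This map is injective, because $\sum_it^{(\lam|\alpha_i)}f_i$ is a principal nilpotent element over $\C((t))$. So the cohomology is concentrated in degree $0$, and its character is the Euler characteristic displayed above.

In a family, each homogeneous piece is a finite complex of finite free modules whose fibers have cohomology only in degree $0$. This gives the last assertions.
\end{proof}

Put $Y(\mu,\lam)=H^0_{DS,\lam}(\M_\ell(\mu))$ for $\mu\in\h^*$. With $\lam$ fixed and $\zeta=\mu+\rho-\eta(\lam+\rho)$, these modules form a $\W$-module $Y^\lam$ over $B$.

\begin{Pro}\label{Pro:Y}
$Y^\lam$ is a family of Fock size. Along $D(\alpha,m,n)$ it has dual type if $0<n<(\lam+\rho|\alpha)$, and Verma type otherwise.
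\end{Pro}
\begin{proof}
The graded ranks are $p(d)$ by Lemma \ref{Lem:vanishing}. By \cite[Lemma 3.2]{AF},
$$H^i_{DS,\lam}(\Wak_\ell(\mu))\cong\delta_{i,0}\,\pi(\zeta),$$
and the top is spanned by the class of the highest weight vector. So $\M_\ell(\mu)\to\Wak_\ell(\mu)$ induces a map $\theta:Y(\mu,\lam)\to\pi(\zeta)$ that is an isomorphism on the top. It is an isomorphism whenever $\M_\ell(\mu)$ is simple. Hence $Y^\lam$ is a family of Fock size.

Put $a=(\lam+\rho|\alpha)$. The wall is given by $(\mu+\rho|\alpha)+(n-a)\eta=m$. So Section \ref{sec:wall} applies at level $\ell$, with $j=n-a$. Take a very general point of the wall.

If $m,n<0$, then $\pi(\zeta)$ is generated by its top. So $\theta$ is surjective, hence bijective, and $Y^\lam$ has Verma type.

If $0<n<a$, then $\mu$ is not $\gamma$-dominant and $\M_\ell(\mu)$ is simple. So $\theta$ is bijective, and $Y^\lam$ has dual type, as $\pi$ does.

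If $n\geq a$, then \eqref{eq:Verma} and \eqref{eq:Wakimoto} both apply. By \eqref{eq:Verma} and Lemma \ref{Lem:vanishing}, $H^1_{DS,\lam}(\LL_\ell(\mu))=0$. By \eqref{eq:Wakimoto}, the map $\pi(\zeta)\to\pi(\zeta-m\alpha)$ is therefore surjective. Its composite with $\theta$ is zero, since $\M_\ell(\mu)\to\Wak_\ell(\mu)$ factors through $\LL_\ell(\mu)$. Thus the cokernel of $\theta$, and hence also its kernel, has dimension at least $p(d-mn)$ in degree $d$. The kernel has zero top, so $Y^\lam$ has Verma type by Lemma \ref{Lem:criterion}.
\end{proof}

\section{Branching rules and duality}

\subsection{Multiplicity spaces}
Let $\kappa\neq0,-1$. For $E\in\cO$ put $\cK(E)=H_0(\affg_-,\Ind_kE\otimes\cL)$. As a $\g$-module this is $E\otimes\cL$, so the functor $\cK$ is exact. It carries a commuting action of $\W^\ell(\g)$. For $\mu,\lam\in P_+$ define
$$\cK^k_{\mu,\lam}=\Hom_\g(E_\lam,\cK(E_\mu)).$$
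These spaces form a free family over $R$. They are simple modules for $k\notin\Q$ by \cite[Theorem 11.1]{ACL}.

\begin{Lem}\label{Lem:filtration}
For $\kappa\in\Q\setminus\{0,-1\}$, the module $N=\V_k(\mu)\otimes\LL_1(\nu)$ has a filtration as in Main Theorem \ref{Main2}, with multiplicity spaces $\cK^k_{\mu,\lam}$.
\end{Lem}
\begin{proof}
Write $N=\bigoplus_bN_{[b]}$ for the decomposition into generalized eigenspaces of the Sugawara operator $L_0$ of $V_{k+1}(\g)$. We have
$$N/\affg_-N=\bigoplus_{\lam-\mu-\nu\in Q}E_\lam\otimes\cK^k_{\mu,\lam},$$
and this operator acts on the summand for $\lam$ by $b_\lam=(\lam|\lam+2\rho)/2(\kappa+1)$. Choose a complement $N^0$ to $\affg_-N$ that is compatible with the energy grading and with the spaces $N_{[b]}$. Since $N$ is free over $U(\affg_-)$, we have $N=U(\affg_-)\otimes N^0$.

Put $N^{\leq b}=U(\affg_-)\bigoplus_{b'\leq b}N_{[b']}$. This subspace is stable under $\affg$ and $\W^\ell(\g)$. As $\affg_-$ raises the eigenvalue, it is freely generated by the part of $N^0$ with eigenvalues at most $b$.

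Hence $N^{\leq b}/N^{<b}$ is freely generated over $U(\affg_-)$ by its subspace of eigenvalue $b$. That subspace is killed by $t\g[t]$, and it maps isomorphically onto $\bigoplus_{b_\lam=b}E_\lam\otimes\cK^k_{\mu,\lam}$. So the quotient is $\bigoplus_{b_\lam=b}\V_{k+1}(\lam)\otimes\cK^k_{\mu,\lam}$. The filtration is finite in each conformal weight, because these weight spaces are finite-dimensional.
\end{proof}

\begin{Lem}\label{Lem:quotients}
For $\mu,\lam\in P_+$ there are surjections of $\W$-modules
$$Y(\mu,\lam)\to T^\ell_{\mu,\lam},\qquad X(\mu,\lam)\to\cK^k_{\mu,\lam},\qquad X(-\mu-2\rho,-\lam-2\rho)'\to(\cK^k_{\mu^*,\lam^*})'.$$
They are defined in families as the level varies.
\end{Lem}
\begin{proof}
The first comes from $M(\mu)\to E_\mu$, since $E\mapsto H^0_{DS,\lam}(\Ind_\ell E)$ is exact by Lemma \ref{Lem:vanishing}.

Next apply $\cK$ to the BGG resolution of $E_\mu$. This gives a resolution of $\cK(E_\mu)$ by free $U(\n_-)$-modules. So $H_\bullet(\n_-,\cK(E_\mu))^{\xi}$ is computed by a complex whose $i$-th term is the sum of the $X(w\circ\mu,\xi)$ over the $w$ of length $i$. As a complex of vector spaces, it does not depend on $k$.

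The space $H_0(\n_-,E_\lam)$ is a line of weight $\lam$, and this gives the second surjection. The top homology $H_{|\Delta_+|}(\n_-,E_\lam)$ is a line of weight $w_0\circ\lam$. This gives an injection $\cK^k_{\mu,\lam}\to X(w_0\circ\mu,w_0\circ\lam)$. Replace $\mu,\lam$ by $\mu^*,\lam^*$, note that $w_0\circ\mu^*=-\mu-2\rho$, and dualize.
\end{proof}

\subsection{Comparison of the families}
Fix $\mu,\lam\in P_+$ and a rational number $\eta_0\neq0$. Let $\Sigma\subset B$ be the line $\zeta=\mu+\rho-\eta(\lam+\rho)$, and let $z_0$ be its point with $\eta=\eta_0$. We consider five families of Fock size near $z_0$. Those built from the coset are used only when $\eta_0\neq1$.

Let $Y=Y^\lam$ and $X=X^{\lam-\mu}$. Let $Z$ be the contragredient of $X^{\mu-\lam}$, pulled back by $\zeta\mapsto-\zeta$. On $\Sigma$, these three families restrict to the sources of the maps in Lemma \ref{Lem:quotients}.

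Feigin--Frenkel duality is induced by the isomorphism $\pi_\eta\cong\pi_{1/\eta}$ that sends $h\in\h$ to $-\eta h$ \cite[Theorem 5.6]{ACL}. It holds over $\C[\eta^{\pm1}]$, since both Miura images are direct summands with the same generic fiber. It acts on $B$ by $(\eta,\zeta)\mapsto(1/\eta,-\zeta/\eta)$. This exchanges $D(\alpha,m,n)$ with $D(\alpha,n,m)$, exchanges the roles of $\mu$ and $\lam$, and replaces $k$ by $\check k=-k-2h^\vee-1$. Let $\check Y$ and $\check Z$ be the families obtained by forming $Y$ and $Z$ on the dual side and transporting them back.

For $\alpha\in\Delta_+$ put $a=(\lam+\rho|\alpha)$ and $c=(\mu+\rho|\alpha)$. Both are positive integers. Put $j=n-m-(\lam-\mu|\alpha)$. Propositions \ref{Pro:X} and \ref{Pro:Y} give the table below. For $Z$, note that $\zeta\mapsto-\zeta$ changes the signs of $m$, $n$ and $j$, and that the contragredient exchanges the two types. For $\check Z$, note that passing to the dual side changes the sign of $j$.
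$$\begin{array}{c|c|l}
\text{family}&\text{quotient on }\Sigma&\text{dual type along }D(\alpha,m,n)\text{ exactly when}\\ \hline
Y&T^\ell_{\mu,\lam}&0<n<a\\
\check Y&T^{\check\ell}_{\lam,\mu}&0<m<c\\
X&\cK^k_{\mu,\lam}&m>0,\ j<0\quad\text{or}\quad m<0,\ j\geq0\\
Z&(\cK^k_{\mu^*,\lam^*})'&m>0,\ j>0\quad\text{or}\quad m<0,\ j\leq0\\
\check Z&(\cK^{\check k}_{\lam^*,\mu^*})'&m>0,\ j<0\quad\text{or}\quad m<0,\ j\geq0
\end{array}$$
In all other cases the type is Verma. The wall $D(\alpha,m,n)$ contains the point of $\Sigma$ with parameter $\eta$ exactly when
\begin{equation}\label{eq:through}
m-c=\eta(n-a).
\end{equation}
In that case, if $\eta\neq1$,
\begin{equation}\label{eq:jthrough}
j=(1-\eta)(n-a)=\frac{n-a}{\kappa+1}.
\end{equation}

\begin{Pro}\label{Pro:compare}
If two families in the table have the same type along every wall through $z_0$, then their listed quotients are isomorphic at $z_0$.
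\end{Pro}
\begin{proof}
By Proposition \ref{Pro:glue}, the two families are isomorphic over $\cO_{B,z_0}$. Restrict to $\Sigma$, and let $A$ be the local ring of $\Sigma$ at $z_0$. We get one module $N$ over $A$ with two quotients, both free over $A$ in each degree. Each kernel is the intersection of $N$ with the corresponding kernel over the fraction field $\C(\eta)$. So it suffices to show that the kernels agree after the base change $\C(\eta)\to\C$ that sends $\eta$ to a transcendental number.

At such a point, \eqref{eq:through} forces $m=c$, $n=a$ and $j=0$. By the table, each family has Verma type along all walls through this point. By \eqref{eq:product}, the fiber of $N$ is then generated by its top, so it has a unique simple quotient. Both of our quotients are simple there, by \cite[Theorem 2.3]{AF} and \cite[Theorem 11.1]{ACL}. Hence the kernels agree.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Main2}]
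By Lemma \ref{Lem:filtration}, it remains to identify $\cK^k_{\mu,\lam}$. Consider a wall through $z_0$, and recall that $m$ and $n$ have the same sign.

Suppose that $\kappa>-1$. By \eqref{eq:jthrough}, $j<0$ exactly when $n<a$. In particular $j<0$ if $m<0$. So $X$ has dual type exactly when $0<n<a$, as does $Y$. Proposition \ref{Pro:compare} gives $\cK^k_{\mu,\lam}\cong T^\ell_{\mu,\lam}$.

Suppose that $\kappa<-1$. Now $j>0$ exactly when $n<a$, and in particular $j>0$ if $m<0$. So $Z$ has dual type exactly when $0<n<a$. Proposition \ref{Pro:compare} gives $(\cK^k_{\mu^*,\lam^*})'\cong T^\ell_{\mu,\lam}$. Replace $\mu,\lam$ by $\mu^*,\lam^*$ and dualize.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Main3}]
Suppose that $\eta_0>0$. For a wall through $z_0$, equation \eqref{eq:through} shows that $m<c$ exactly when $n<a$. So $Y$ and $\check Y$ have the same types, and $T^\ell_{\mu,\lam}\cong T^{\check\ell}_{\lam,\mu}$.

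Suppose that $\eta_0<0$. Then both $k+h^\vee$ and $\check k+h^\vee$ lie strictly between $-1$ and $0$. The families $X$ and $\check Z$ have the same types. By Proposition \ref{Pro:compare} and two applications of Main Theorem \ref{Main2},
$$T^\ell_{\mu,\lam}\cong\cK^k_{\mu,\lam}\cong(\cK^{\check k}_{\lam^*,\mu^*})'\cong(T^{\check\ell}_{\lam^*,\mu^*})'.\qedhere$$
\end{proof}

\begin{Rem}\label{Rem:nonsplit}
Let $\kappa\in\Q_{<-1}$ and $\mu=\nu=0$. Then $\cK^k_{0,0}\cong\W^\ell(\g)'$, whereas $\cC_k\cong\W^\ell(\g)$. If the filtration split, $\cK^k_{0,0}$ would embed in $\cC_k$. Comparing characters, $\W^\ell(\g)$ would be self-dual and hence simple. So the filtration does not split when $\W^\ell(\g)$ is not simple. An example is $\g=\mathfrak{sl}_2$ and $k=-5$, where the coset is the universal Virasoro vertex algebra of central charge $0$.
\end{Rem}

\end{document}
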